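\documentclass[11pt]{article}
\usepackage{times,a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\AC}{\textup{AC}}
\newcommand{\paraAC}{\textup{para-}\AC^0}
\newcommand{\ER}{\textup{ER}}
\newcommand{\C}{\mathsf C}
\newcommand{\GC}{\textsc{Gap-Clique}}
\newcommand{\CC}{\textsc{Clique-Coloring}}
\newcommand{\pgap}{p\textsc{-Gap}_\rho\textsc{-Clique}}
\newcommand{\out}{\textup{out}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Size and depth of $\AC^0$-approximations of the clique problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Flum proved that no fpt-approximation of the parameterized clique
problem is in $\paraAC$. We show that this remains true when the
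no-instances are promised to be $k$-colorable, although the problem is then
solvable in polynomial time. For fixed depth our size bound is optimal up to
a constant factor in the exponent. For approximations that output a clique
we also obtain the dependence on the depth. Circuits of depth $d$ that find a
$k$-clique in every graph with a clique of size $n^{1-x}$ need size
$n^{\Omega(xk/d+x^2k)-2}$. We give circuits that match this exponent up to
constants if $d\le x^{-0.99}$ or if $d$ is large compared with $k$, and up to
a factor $O(\log(2/x))$ in the remaining cases. Finally, we enlarge the gap
that $\AC^0$-circuits cannot decide from $n^{1-\epsilon}$ to
$n/(\log n)^{O(d)}$.
\end{abstract}

\section{Introduction}

Trying all sets of $k$ vertices gives a circuit of depth two and size about
$n^k$ for the $k$-clique problem. Circuits of bounded depth cannot do much
better. Beame~\cite{bea90} proved the lower bound $n^{\Omega(k/d^2)}$ for
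depth $d$ and $k\le\log n$. Rossman~\cite{ros08} obtained $n^{k/4}$ for
constant $k$ at every constant depth. Recently Chukhin~\cite{chu26} proved
$n^{\Omega(k)}$ for fixed $d$ and all $k\le n^{1/(d-1)-\epsilon}$.

These results concern the exact problem. Chen and Flum
\cite[Theorem~4.3]{cheflu16} showed that its approximation version is not in
$\paraAC$, the $\AC^0$ analog of FPT. Here $\rho\ge1$ is any computable ratio
such that $m/\rho(m)$ is nondecreasing and unbounded, and $\omega(G)$ is the
clique number.
\begin{center}\fbox{\begin{tabular}{rp{9.5cm}}
\multicolumn{2}{l}{$\pgap$}\\
\textit{Instance:}& $G$ and $k$ with $\omega(G)/\rho(\omega(G))\ge k$ or
 $\omega(G)<k$.\\
\textit{Parameter:}& $k$.\\
\textit{Question:}& Does the first alternative hold?
\end{tabular}}\end{center}
Their proof plants a clique of size $K=n^{1-x}$ in a random graph with clique
number $O(k)$. For $k\le\log n$, the parameters of
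\cite[Lemma~4.5]{cheflu16} amount to the size bound
\[
n^{\Omega(x^2k/d^2)}.
\]
On the other hand, in the presence of a $K$-clique exhaustive search needs
only about $(n/K)^k=n^{xk}$ gates. So both the influence of the gap and that
of the depth were left open. The factor $x^2$ cannot be improved with these
random graphs as no-instances, since testing $n^{O(1+x^2k)}$ small sets tells
them from graphs with a $K$-clique (cf.\ B{\l}asiok and
Meierh\"ofer~\cite{blamei25}).

\paragraph{Our work.}
We first strengthen the theorem of Chen and Flum. Circuits of depth $d$ that
accept all graphs with a $K$-clique and reject all \emph{$k$-colorable}
graphs need size $(n/K)^{\Omega(k/d^2)}$, as long as $k=O(\log(n/K))$
(Theorem~\ref{thm:col}). For fixed depth this matches exhaustive search up
to the constant in the exponent. The Lov\'asz function separates the two
kinds of graphs in polynomial time~\cite{gls81}. Thus $\pgap$ stays outside
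$\paraAC$ on a set of instances on which it is tractable. For monotone
circuits, lower bounds for this gap problem go back to Alon and
Boppana~\cite{alobop87}.

The same switching lemma handles large $k$ if we only ask that the
no-instances have small clique number (Theorem~\ref{thm:large}). Circuits of
polynomial size cannot distinguish $\omega(G)\le(\log n)^{O(d)}$ from
$\omega(G)\ge n/(\log n)^{O(d)}$. For $K=n^{1-x}$ we get the bound
$n^{\Omega(k)}$ up to polynomially large $k$, a gap version of the result
of~\cite{chu26} in a smaller range of $k$.

In view of Rossman's theorem one would like to have $(n/K)^{\Omega(k)}$ with
a constant independent of the depth. We show that this is false. For
approximations that output a $k$-clique, as in
\cite[Definition~4.1]{cheflu16}, we prove that the exponent is at least of
the order
\[
\frac{xk}{d}+x^2k,
\]
and we construct circuits that attain this order, except for a factor
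$O(\log(2/x))$ at intermediate depths (Theorem~\ref{thm:trade}). The main
step is of independent interest: in a random graph with edge probability
$n^{-a}$, circuits of depth $d$ and size $n^\sigma$ cannot find a clique with
more than $2+d\sqrt{2\sigma/a}$ vertices, however many larger cliques there
are (Theorem~\ref{thm:random}). Cliques found in few rounds of edge queries
were studied in~\cite{fgnrt20}. Our circuits, in contrast, may read the whole
graph.

\section{Preliminaries}

Graphs have vertex set $[n]=\{1,\ldots,n\}$ and are given by one variable for
each pair of vertices. A pair is \emph{inside} a set $T$ if both its ends
belong to $T$. The graph $G+K_T$ arises from $G$ by adding all pairs inside
$T$, and $G\oplus E$ by flipping the pairs in $E$. We write $\chi(G)$ for the
chromatic number and $\ER(n,p)$ for the random graph with edge probability
$p$. The base of $\log$ is~$2$.

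\paragraph{Circuits.}
Circuits consist of negations and of $\bigwedge$- and $\bigvee$-gates of
unbounded fan-in. Size and depth count only the $\bigwedge$- and
$\bigvee$-gates. We impose no uniformity. A parameterized graph problem in
$\paraAC$ has circuits of constant depth and size $f(k)\cdot n^{O(1)}$, and
this is all we use about the class.

\paragraph{Gap problems.}
Let $1\le k<K\le n$. A circuit \emph{solves} $\GC(k,K)$ if it accepts all $G$
with $\omega(G)\ge K$ and rejects all $G$ with $\omega(G)\le k$. It solves
$\CC(k,K)$ if it accepts all $G$ with $\omega(G)\ge K$ and rejects all $G$
with $\chi(G)\le k$. A lower bound for the second problem also holds for the
first, and it remains valid when $k$ is increased. Exhaustive search rests on
the following standard observation.

\begin{lem}\label{lem:turan}
Let $2\le j\le K$. There is a family of at most $n(6n/K)^j$ sets of size $j$
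such that every $K$-subset of $[n]$ contains one of them.
\end{lem}

\begin{proof}
Split $[n]$ evenly into $\lfloor (K-1)/(j-1)\rfloor\ge K/(2j-2)$ classes.
Each has at most $2jn/K$ elements, and every $K$-set has $j$ elements in one
class. Take all $j$-subsets of the classes.
\end{proof}

Hence $\GC(k,K)$ has circuits of depth two and size $n(6n/K)^{k+1}+1$.

\section{Inapproximability with colorable no-instances}

\begin{theo}\label{thm:col}
Let $d\ge1$ and $2d<k<K\le n$. Every circuit of depth $d$ that solves
$\CC(k,K)$ has size at least
\[
\frac12\left(\frac{n}{32^k\,K}\right)^{k/d^2}.
\]
\end{theo}

\begin{cor}\label{cor:col}
\begin{enumerate}
\item[(1)] For every ratio $\rho$, the problem $\pgap$ is not in $\paraAC$,
 even if all no-instances are promised to satisfy $\chi(G)<k$.
\item[(2)] Let $k=k(n)$ and $K=K(n)$ satisfy $1\le k<K$ and
 $k\le\log(n/K)$. Each of $\GC(k,K)$ and $\CC(k,K)$ has circuits of constant
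 depth and polynomial size if and only if $(n/K)^k=n^{O(1)}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose there are circuits of depth $d$ and size $f(k)n^c$. Fix $k$ with
$k-1>\max\{2d,cd^2\}$ and then $K$ with $K/\rho(K)\ge k$. The circuits for
the parameter $k$ solve $\CC(k-1,K)$. So their size is
$\Omega(n^{(k-1)/d^2})$, a contradiction.

(2) One direction is Lemma~\ref{lem:turan}. For the other, consider circuits
of depth $d$ and put $k':=\lfloor k/10\rfloor$. If $k'\le2d$, then
$(n/K)^k=n^{O(1)}$ holds anyway. Otherwise, as $32^{k'}\le\sqrt{n/K}$,
Theorem~\ref{thm:col} gives the lower bound $\frac12(n/K)^{k'/(2d^2)}$.
\end{proof}

For larger $k$ we prove:

\begin{theo}\label{thm:large}
\begin{enumerate}
\item[(1)] Let $d\ge1$, $S\ge n$, and
 \[
 (100\log S)^{2d+1}\le k<K\le \frac{n}{(100\log S)^{2d}}.
 \]
 Then no circuit of depth $d$ and size $S$ solves $\GC(k,K)$.
\item[(2)] Fix $d\ge1$ and $0<x<1$. For $2d<k\le n^{x/(10d)}$ and
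 $k<K\le n^{1-x}$, circuits of depth $d$ that solve $\GC(k,K)$ have size
 $n^{\Omega(k)}$. The hidden constant depends only on $d$ and $x$.
\end{enumerate}
\end{theo}

\subsection{A switching lemma}
Let $U$ be a set of vertices and $Z$ a set of pairs inside $U$. We consider
Boolean functions whose variables are the pairs in $Z$. An \emph{$s$-DNF} is
a DNF in which every term involves at most $s$ vertices. A function $f$ has
\emph{width at most $s$} if both $f$ and $\neg f$ can be written as $s$-DNFs.

Let $s\ge2$, $c\ge1$, and $0<p,\delta\le1/2$. We make the following
independent choices. Every vertex of $U$ becomes a \emph{star} with
probability $p$, and otherwise gets a uniformly random color in $[c]$. Every
$e\in Z$ gets two bits $a_e$ and $b_e$, each equal to $0$ with probability
$\delta$. These choices define a restriction $\mu$ in one of two ways.
\begin{itemize}
\item \emph{Coloring restriction.} Here $c=s$ and $\delta=1/2$. A pair is
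 \emph{open} if both its ends are stars. Open pairs remain free. A pair whose
 ends have the same color is set to $0$. Every other pair $e$ is set to
 $a_e$.
\item \emph{Dense restriction.} Here $c=1$. A pair $e$ is \emph{open} if both
 its ends are stars and $a_e=0$. An open pair remains free if $b_e=0$, and is
 set to $1$ otherwise. Every other pair $e$ is set to $a_e$.
\end{itemize}

\begin{lem}\label{lem:switch}
Assume that inside every set of $t\le2s$ vertices there are at most
$\Delta t$ pairs of $Z$. (This always holds for $\Delta=s$.) Let $F$ be an
$s$-DNF and $\mu$ a restriction of either kind. Then the restriction of $F$
by $\mu$ has width at most $s$, except with probability at most
\[
\theta:=\big(6cs^2(1-\delta)^{-2\Delta}p\big)^{s+1}.
\]
\end{lem}

The proof uses Razborov's encoding method, as do Beame's clique switching
lemma~\cite{bea94} and the weighted arguments in~\cite{tha22}. There is one
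new difficulty. Giving a color to a star deletes edges that were already
fixed, and so it can revive terms that were false. We show that such a term
still points to one of the vertices the decoder is looking for.

\begin{proof}
Order the terms of $F$ and discard contradictory ones. For an outcome $\zeta$
of the random choices, let $\mu_0$ be the part of $\mu$ that assigns the
non-open pairs. Consider assignments $\pi$ to the open pairs that agree with
$\mu$, and let $\pi_Q$ be the part of $\pi$ inside $Q$. Call $\zeta$
\emph{bad} if there is such a $\pi$ with $F(\mu_0\cup\pi)=0$ for which no set
$Q$ of at most $s$ stars makes $\mu_0\cup\pi_Q$ falsify all terms. If $\zeta$
is not bad, the falsifying assignments $\pi_Q$ with $|Q|\le s$ form an
$s$-DNF for the negation of the restricted function. So it suffices to bound
the probability of the bad outcomes.

\medskip\noindent\emph{Encoding.}
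Let $\zeta$ be bad and fix a witness $\pi$. Put $Q_0:=\emptyset$. As long as
$|Q_{i-1}|\le s$, let $T_i$ be the first term not falsified by
$\mu_0\cup\pi_{Q_{i-1}}$, and obtain $Q_i$ from $Q_{i-1}$ by adding all stars
of $T_i$. Since $\mu_0\cup\pi$ falsifies $T_i$, we have $Q_i\ne Q_{i-1}$. We
end with a set $Q$ of size $t$, where $s<t\le2s$. Change $\zeta$ into an
outcome $\zeta'$ as follows.
\begin{itemize}
\item[(a)] For every $i$, color the vertices of $Q_i\setminus Q_{i-1}$. For a
 coloring restriction, choose these colors distinct from each other and from
 the colors that the vertices of $T_i$ have in $\zeta$. This is possible as
 $T_i$ has at most $s$ vertices.
\item[(b)] For every $i$ and every open pair $e$ of $T_i$ that is not inside
 $Q_{i-1}$, give $a_e$ the value required by $T_i$. Such a pair is inside
 $Q_i$, so no pair is treated twice.
\item[(c)] For a dense restriction, change $b_e$ from $0$ to $1$ for all open
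 pairs $e$ inside $Q$ with $\pi(e)=0$.
\end{itemize}
For $Q_{i-1}\subseteq D\subseteq Q$ we define a partial assignment
$\alpha_{i,D}$ by four rules.
\begin{itemize}
\item[(i)] A pair $e$ inside $Q_{i-1}$ that is open in $\zeta$ gets $\pi(e)$.
\item[(ii)] A pair that is open in $\zeta'$ is unassigned.
\item[(iii)] For a coloring restriction, a pair gets $0$ if both its ends are
 outside $D$ and have the same color in $\zeta'$.
\item[(iv)] Every other pair $e$ gets the bit $a_e$ of $\zeta'$.
\end{itemize}
If $e$ is not open in $\zeta$, then $\alpha_{i,D}(e)=\mu_0(e)$, unless (iii)
applies and $e$ has an end in $Q\setminus D$. Therefore $\alpha_{i,D}$
falsifies every term before $T_i$ that has no vertex in $Q\setminus D$.

On the other hand, $\alpha_{i,D}$ does not falsify $T_i$. Indeed, the
vertices of $T_i$ in $Q\setminus D$ belong to $Q_i\setminus Q_{i-1}$. So by
(a), rule (iii) applies to a pair of $T_i$ only if its ends already have the
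same color in $\zeta$. Hence the non-open pairs of $T_i$ keep their values
from $\mu_0$, and its open pairs get the required values by (i) or by (b).

\medskip\noindent\emph{Decoding.}
We enumerate $Q$ as $v_1,\ldots,v_t$. Given $D=\{v_1,\ldots,v_{h-1}\}\ne Q$,
let $i$ be least with $Q_i\not\subseteq D$. Then $T_i$ has a vertex in
$Q\setminus D$. By the two preceding paragraphs, so does the first term not
falsified by $\alpha_{i,D}$. Let $v_h$ be such a vertex. The \emph{record} of
$\zeta$ consists of the following data.
\begin{itemize}
\item For every $h$, the position of $v_h$ among the vertices of that term,
 and the index $i'$ with $v_h\in Q_{i'}\setminus Q_{i'-1}$. There are at most
 $(s\cdot2s)^t$ possibilities.
\item Two flags for every pair $\{v_g,v_h\}\in Z$ with $g<h$, listed in the
 lexicographic order of $(h,g)$. The first is set if (b) changed the bit of
 the pair. The second is set if the pair is open in $\zeta$ and $\pi$ assigns
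 $0$ to it. We pad this list to $\lfloor\Delta t\rfloor$ pairs of flags with
 unset flags.
\end{itemize}
The record and $\zeta'$ determine $\zeta$. To see this, assume that $D$ is
known. Then $i$ is the least recorded index of a vertex not yet found, and
$Q_{i-1}\subseteq D$ is known from the recorded indices. A pair inside
$Q_{i-1}$ has value $0$ under $\alpha_{i,D}$ exactly if its second flag is
set. So we know $\alpha_{i,D}$ and find $v_h$. Once $Q$ is known, the flags
tell us how to undo (a)--(c).

\medskip\noindent\emph{Counting.}
If $u$ flags are set, then
\[
\Pr[\zeta]=\Big(\frac{cp}{1-p}\Big)^t\Big(\frac{\delta}{1-\delta}\Big)^u
\Pr[\zeta'].
\]
For a dense restriction this holds because every set flag stands for one bit
changed from $0$ to $1$, and for a coloring restriction because
$\delta=1/2$. For a fixed record the map $\zeta\mapsto\zeta'$ is injective.
Summing over the records, the bad outcomes with $|Q|=t$ have probability at
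most $z^t$, where $z:=4cs^2(1-\delta)^{-2\Delta}p$. We may assume $z\le1$.
Then $\sum_{t=s+1}^{2s}z^t\le sz^{s+1}\le(3z/2)^{s+1}=\theta$.
\end{proof}

Now start with $U=[n]$ and set all pairs outside $Z$ to $1$. Apply $d$
independent restrictions of the same kind, each to the stars and the free
pairs left by the previous one. Let $G$ be the graph obtained by setting the
remaining free pairs to $0$.

\begin{lem}\label{lem:iterate}
Let $Z$ and $\theta$ be as in Lemma~\ref{lem:switch}, let $K\ge s$, and let
$np^d\ge4K$. Let $\C$ have depth $d$ and size $S$ and accept all graphs with
a $K$-clique. Then $\Pr[\C(G)=0]\le S\theta+1/K$.
\end{lem}

\begin{proof}
Variables have width at most $2$, and negations and restrictions do not
increase the width. If all inputs of a gate have width at most $s$, then the
gate or its negation is an $s$-DNF. We apply Lemma~\ref{lem:switch} to the
gates of depth $i$ and the $i$th restriction. Except with probability
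$S\theta$, the restricted circuit has width at most $s$. By Chebyshev's
inequality at least $2K$ stars remain, except with probability $1/K$.

Suppose that both events occur and that $\C(G)=0$. Then $G$ satisfies a term
on at most $s$ vertices that forces the restricted circuit to be $0$. Choose
a set $A$ of $K$ remaining stars outside this term. Every pair inside $A$ is
free or set to $1$. Hence $\C(G+K_A)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:col}}
Let $r:=n/K$. We may assume $r>32^k$. We use coloring restrictions, where $Z$
consists of all pairs and
\[
s:=\lfloor(k-1)/d\rfloor\ge2,\qquad p:=(4/r)^{1/d}\le1/2 .
\]
Each restriction creates $s$ independent sets of $G$, and the remaining stars
form one more. So $\chi(G)\le sd+1\le k$, and a circuit solving $\CC(k,K)$
always rejects $G$. By Lemma~\ref{lem:iterate} its size $S$ satisfies
$S\theta\ge1/2$. With $\Delta=s$ we have
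$\theta=(6s^34^sp)^{s+1}\le(32^sp)^{s+1}$. Since $sd\le k-1$ and
$(s+1)d\ge k$, we get
\[
S\ge\frac12\left(\frac{r}{4\cdot32^{sd}}\right)^{(s+1)/d}
 \ge\frac12\left(\frac{r}{32^k}\right)^{k/d^2}.\eqno\Box
\]

\subsection{Proof of Theorem~\ref{thm:large}}
We use dense restrictions, and we put every pair into $Z$ independently with
some probability $\beta$. Draw the bits of all pairs for all $d$ restrictions
in advance. A pair of $Z$ whose $2d$ bits are all $0$ is a non-edge of $G$.
These events are independent and have probability $\eta:=\beta\delta^{2d}$.
So if $\eta k\ge3\ln n$ and $k\ge3$, then
\[
\Pr[\omega(G)>k]\le\big(ne^{-\eta k/2}\big)^{k+1}\le1/4 .
\]
Suppose also that $Z$ violates the hypothesis of Lemma~\ref{lem:switch} with
probability less than $1/4$, that $K\ge s$, and that $np^d\ge4K$. As
$K\ge4$, Lemma~\ref{lem:iterate} then shows that a circuit of depth $d$ and
size $S$ for $\GC(k,K)$ satisfies
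\begin{equation}\label{eq:dense}
S\theta>1/4 .
\end{equation}

(1) Take $s:=\lceil\log S\rceil+1\le3\log S$, $\beta:=1$, $\Delta:=s$,
$\delta:=1/s$, and $p:=1/(192s^2)$. The assumptions on $k$ and $K$ give
$\eta k\ge3\ln n$, $K\ge s$, and $np^d\ge4K$. From $(1-1/s)^{-2s}\le16$ we
get $\theta\le2^{-s-1}\le1/(4S)$. This contradicts~\eqref{eq:dense}.

(2) Let $\delta:=x/(100d)$ and let $n$ be large. If $k<6\delta^{-2d}\ln n$,
apply Theorem~\ref{thm:col} with
$\min\{k,\lfloor(x\log n)/10\rfloor\}=\Omega(k)$ in place of $k$. Otherwise
take
\[
s:=\lfloor\delta^{2d}k/3\rfloor,\qquad\beta:=(\ln n)/s\le1,\qquad
\Delta:=6\ln n,\qquad p:=(4n^{-x})^{1/d}.
\]
Then $\eta k\ge3\ln n$, $K\ge s$, and $np^d\ge4K$. Inside a set of $t\le2s$
vertices the expected number of pairs of $Z$ is at most $t\ln n$. By
Chernoff's bound this number exceeds $\Delta t$ with probability at most
$2^{-\Delta t}\le n^{-4t}$. Thus $Z$ satisfies the hypothesis of
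Lemma~\ref{lem:switch} with probability $1-o(1)$. Finally,
$(1-\delta)^{-2\Delta}\le n^{24\delta}$ and $s\le n^{x/(10d)}$ give
$\theta\le n^{-x(s+1)/(2d)}$. So \eqref{eq:dense} yields $S=n^{\Omega(k)}$.
\hfill$\Box$

\begin{rem}
A version of Theorem~\ref{thm:large}(1) with exponents independent of $d$
would imply $\textup{NP}\not\subseteq\textup{NC}^1$. In fact, let $k$ and
$n/K$ be polylogarithmic. By the proof of Lemma~\ref{lem:turan} it suffices
to solve at most $n$ clique instances of polylogarithmic size. If
$\textup{NP}\subseteq\textup{NC}^1$, each has a circuit of fan-in two and
depth $O(\log\log n)$. Cutting it into layers of depth $\log\log n$ gives
constant depth and size $n^{O(1)}$.
\end{rem}

\section{Size and depth for computing a clique}

In this section all parameters other than $n$ are constants, unless they are
defined in terms of $n$. We let $0<x<1$ and $K:=\lceil n^{1-x}\rceil$.

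\begin{defn}
A circuit \emph{finds $k$-cliques} if on every graph $G$ with
$\omega(G)\ge K$ it outputs, in binary, the vertices of a $k$-clique of $G$.
Let $\sigma(k,x,d)$ be the infimum of all $\sigma\ge0$ such that for all
large $n$ some circuit of depth $d$ and size at most $n^\sigma$ finds
$k$-cliques.
\end{defn}

\begin{theo}\label{thm:trade}
There is an absolute constant $c$ such that the following holds for all
$k\ge2$, $d\ge3$, and $0<x<1$.
\begin{enumerate}
\item[(1)] $\sigma(k,x,d)\ge\max\{xk/(5d),\ x^2k/18\}-2$.
\item[(2)] If $0<\epsilon\le1$ and $d\le x^{-1+\epsilon}$, then
 $\sigma(k,x,d)\le (c/\epsilon)\cdot xk/d+6$.
\item[(3)] If $d\ge ck$, then $\sigma(k,x,d)\le2x^2k+6$.
\item[(4)] In all cases, $\sigma(k,x,d)\le c\log(2/x)\cdot(xk/d+x^2k)+6$.
\end{enumerate}
\end{theo}

\subsection{Reachable sets}
Let $a>0$ and $G\in\ER(n,n^{-a})$. Following the approach of
Rossman~\cite{ros08}, we keep track of the vertices on which a gate depends.
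For a Boolean function $f$ on graphs and a vertex set $T$, fix all pairs not
inside $T$ as in $G$. Let $V(f,T)$ be the set of ends of the pairs on which
the resulting function depends. The following is immediate.
\begin{itemize}
\item[(V1)] $V(f,T)$ does not depend on the edges of $G$ inside $T$.
\item[(V2)] If $V(f,T)=T'$, then $V(f,T')=T'$.
\item[(V3)] If $f$ is a function of $f_1$ and $f_2$, then
 $V(f,T)\subseteq V(f_1,T)\cup V(f_2,T)$.
\end{itemize}
We need a well-known consequence of H{\aa}stad's switching
lemma~\cite{has86}. It is obtained by applying that lemma $d$ times, with
probability $n^{-\epsilon/d}$ for a free variable and with decision trees of
constant depth.

\begin{lem}\label{lem:hastad}
For all $c,d,\epsilon>0$ there is a $b$ such that the following holds for
large $n$. Let $f$ have a circuit of depth $d$ and size $n^c$. Independently,
leave each variable free with probability $n^{-\epsilon}$ and otherwise set
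it to a uniform bit. With probability at least $1-n^{-c}$, the restricted
function depends on at most $b$ variables.
\end{lem}

Let $\mathcal F$ be a set of $n^{O(1)}$ functions with circuits of depth
$O(1)$ and size $n^{O(1)}$. Suppose that every graph $Y$ is assigned a list
$L(Y)\subseteq\mathcal F$ of $O(\log n)$ functions, and let $m\ge1$.

\begin{defn}\label{def:reach}
The \emph{$m$-reachable} vertex sets of $G$ are defined inductively. The
empty set is $m$-reachable. Let $D$ be $m$-reachable, let $Y$ agree with $G$
on all pairs not inside $D$, and let $f\in L(Y)$. Let $E$ be an
inclusion-minimal set of pairs with $f(Y\oplus E)\ne f(Y)$. Assume that no
pair of $E$ is inside $D$ and that $E$ involves at most $m$ vertices. Then
$D$ together with these vertices is $m$-reachable.
\end{defn}

Put $\varphi(t,m):=\sum_{i=0}^{t-1}\min\{i,m-1\}$. This is nondecreasing in
$t$, and
\begin{equation}\label{eq:phi}
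\varphi(t,m)=\binom t2-\binom{t-m+1}2\qquad\text{for $t\ge m$}.
\end{equation}

\begin{lem}\label{lem:reach}
The expected number of $m$-reachable sets of size $t$ is at most
$n^{a\varphi(t,m)+o(1)}$. The term $o(1)$ depends only on $a$, $t$, and the
constants in the assumptions on $\mathcal F$ and $L$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$ and generate $G$ as follows. Each pair is \emph{eligible}
with probability $2n^{-a}$. Each eligible pair becomes an edge with
probability $1/2$ and, independently, is \emph{marked} with probability
$n^{-\epsilon}$. Let $N$ be the number of $t$-sets that can be reached by
steps whose sets $E$ consist of marked pairs.

For every $m$-reachable $t$-set fix, depending only on $G$, a sequence of
steps that reaches it. Order its vertices by the time they appear. The later
end of a pair in $E$ is new in the step that uses $E$. So every vertex is the
later end of at most $m-1$ of the pairs used, and at most $\varphi(t,m)$
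pairs are used in total. Given $G$, the pairs are marked independently, each
with probability at least $n^{-a-\epsilon}$. Hence the expectation in the
lemma is at most $n^{(a+\epsilon)\varphi(t,m)}\,\mathrm E[N]$.

It remains to show $\mathrm E[N]\le n^{o(1)}$. Take $f\in\mathcal F$, a set
$D$ of at most $t$ vertices, and an assignment $\pi$ to the pairs inside $D$.
Hard-wire $\pi$ into $f$ and fix all other unmarked pairs as in $G$. Given
the eligible pairs, this is a restriction as in Lemma~\ref{lem:hastad}. There
are $n^{O(1)}$ triples $(f,D,\pi)$. So for some constant $b$, with
probability at least $1-n^{-t}$ all these restricted functions depend on at
most $b$ pairs.

Assume this event and consider a step from $D$ with marked $E$. There are
$O(1)$ choices for the part $\pi$ of $Y$ inside $D$, and then $O(\log n)$
choices for $f$. By minimality, the restricted function depends on every pair
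of $E$. This leaves at most $2^b$ choices for $E$. As there are at most $t$
steps, $N\le O(\log n)^t$. The exceptional event contributes at most $1$ to
$\mathrm E[N]$. Since $\epsilon$ was arbitrary, the lemma follows.
\end{proof}

We extend reachable sets by the following observation.

\begin{lem}\label{lem:extend}
Let $D\subseteq T$ with $D$ $m$-reachable. Let $X$ agree with $G$ on the
pairs not inside $T$. Let $Y$ agree with $X$ inside $D$ and with $G$
elsewhere. Let $g$ be a function with $|V(g,T)|\le m$. Assume that some
$f\in L(Y)$ satisfies $f(Y')\ne f(Y)$ for all graphs $Y'$ with $g(Y')=g(X)$.
Then there is an $m$-reachable $D'$ with $D\subsetneq D'\subseteq T$.
\end{lem}

\begin{proof}
Let $E_0$ be the set of pairs inside $V(g,T)$ on which $X$ and $Y$ differ.
None of them is inside $D$. We have $g(Y\oplus E_0)=g(X)$, and hence
$f(Y\oplus E_0)\ne f(Y)$. Use a minimal subset of $E_0$ with the latter
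property in Definition~\ref{def:reach}.
\end{proof}

The assumption on $f$ holds in particular if $g\in L(Y)$ and $g(X)\ne g(Y)$.

\subsection{Finding cliques in a random graph}

\begin{theo}\label{thm:random}
Let $a>0$, $\sigma\ge0$, and $k>2+d\sqrt{2\sigma/a}$. A circuit of depth $d$
and size at most $n^\sigma$ outputs a $k$-clique of $G\in\ER(n,n^{-a})$ with
probability $o(1)$.
\end{theo}

\begin{proof}
Put $w:=\lfloor\sqrt{2\sigma/a}\rfloor$ and $m_i:=2+iw$, so that $k>m_d$.

\medskip\noindent\emph{Claim 1.} Let $g$ be a gate. The expected number of
$t$-sets $T$ with $V(g,T)=T$ and with $|V(h,T)|\le m$ for all inputs $h$ of
$g$ is at most $n^{a\varphi(t,m)+o(1)}$.

\medskip
By duality let $g$ be an $\bigwedge$-gate. The list $L(Y)$ consists of $g$ if
$g(Y)=1$, and of the first input $h$ of $g$ with $h(Y)=0$ otherwise. By
Lemma~\ref{lem:reach} it suffices to show that every $T$ as in the claim is
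$m$-reachable.

Let $D\subsetneq T$ be $m$-reachable and $v\in T\setminus D$. As
$v\in V(g,T)$, there are graphs $X$ and $X'$ with $g(X)=1$ and $g(X')=0$ that
agree with $G$ on the pairs not inside $T$ and differ only in one pair at
$v$. Let $Y$ agree with both inside $D$ and with $G$ elsewhere. If $g(Y)=0$,
the listed input $h$ satisfies $h(X)=1\ne h(Y)$, and Lemma~\ref{lem:extend}
applies to $h$ and $X$. If $g(Y)=1$, choose an input $h$ with $h(X')=0$.
Since $h=0$ forces $g=0$, Lemma~\ref{lem:extend} applies to $h$ and $X'$,
with $g$ as the listed function. In both cases $D$ can be extended within
$T$. This proves Claim~1.

\medskip\noindent\emph{Claim 2.} With probability $1-o(1)$, we have
$|V(g,T)|\le m_i$ for all $i\le d$, all gates $g$ of depth $i$, and all
cliques $T$ of $G$ with at most $k$ vertices.

\medskip
For variables the bound $m_0=2$ is trivial. Take a counterexample with $i$
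minimal. By (V2) we may assume $V(g,T)=T$, where $t:=|T|>m_{i-1}+w$. By
minimality, $|V(h,T)|\le m_{i-1}$ for all inputs $h$ of $g$. By (V1) these
two conditions are independent of the event that $T$ is a clique, which has
probability $n^{-a\binom t2}$. By Claim~1 and \eqref{eq:phi}, the expected
number of such pairs $(g,T)$ is at most
\[
n^{\sigma-a\binom{w+2}2+o(1)} .
\]
This is $o(1)$ because $(w+1)^2>2\sigma/a$. Claim~2 follows.

\medskip
Let $\out(Y)$ be the vertex set that the circuit outputs on $Y$. Call a
$k$-set $T$ a \emph{candidate} if $\out(G+K_T)=T$ and $|V(h,T)|\le m_d$ for
all output bits $h$. If the circuit succeeds and the event of Claim~2 holds,
then some candidate is a clique of $G$.

Let every list $L(Y)$ consist of the $O(\log n)$ output bits. Given a
candidate $T$, let $D$ be a maximal $m_d$-reachable subset of $T$. By
Lemma~\ref{lem:extend}, no output bit differs between $G+K_D$ and $G+K_T$.
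Thus $T=\out(G+K_D)$ is determined by $G$ and $D$. By Lemma~\ref{lem:reach},
the expected number of candidates is at most $n^{a\varphi(k,m_d)+o(1)}$.
Being a candidate is independent of being a clique, and
$\varphi(k,m_d)\le\binom k2-1$. So the expected number of candidates that are
cliques is at most $n^{-a+o(1)}$.
\end{proof}

\subsection{Planting a large clique}
The next lemma adapts the argument of~\cite{ros08} to a planted set of size
$K$. Unlike \cite[Lemma~4.5]{cheflu16}, it loses nothing with the depth.

\begin{lem}\label{lem:plant}
Let $\sigma\ge0$ and $a:=x^2/(9\sigma+9)$. Let $G\in\ER(n,n^{-a})$, and let
$A$ be an independent, uniformly random $K$-set. If $\C$ has constant depth,
size at most $n^\sigma$, and one output, then
$\Pr[\C(G)\ne\C(G+K_A)]\le n^{-\Omega(1)}$.
\end{lem}

\begin{proof}
Replace each gate by a chain of gates of fan-in two. We get
$O(n^{2\sigma+2})$ nodes, and each computes a function with a circuit of
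constant depth and polynomial size. Let $g$ be a node and put $L(Y):=\{g\}$.
Every $t$-set $T$ with $V(g,T)=T$ is $t$-reachable. Indeed, with $X$, $X'$,
and $Y$ as in the proof of Claim~1, one of $g(X)$ and $g(X')$ differs from
$g(Y)$, so Lemma~\ref{lem:extend} applies.

Let $\ell:=\lfloor x/(2a)\rfloor\ge2$. By (V2) and Lemma~\ref{lem:reach}, for
$1\le t\le2\ell$,
\[
\Pr\big[|V(g,A)|=t\big]\le(K/n)^t\,n^{a\binom t2+o(1)}\le n^{-xt/2+o(1)}.
\]
If $\C(G)\ne\C(G+K_A)$, then $V(\C,A)\ne\emptyset$. The case
$1\le|V(\C,A)|\le\ell$ has probability $n^{-\Omega(1)}$. If
$|V(\C,A)|>\ell$, then by (V3) some node $g$ satisfies
$\ell<|V(g,A)|\le2\ell$. This has probability at most
$n^{2\sigma+2-x^2/(4a)+o(1)}=n^{-\Omega(1)}$.
\end{proof}

\subsection{Circuits that beat exhaustive search}

\begin{prop}\label{prop:upper}
There is an absolute constant $c_0\ge8$ with the following properties.
\begin{enumerate}
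\item[(1)] Let $\ell,h\ge1$ and $z\ge2$ be integers with $z^h\ge\ell$ and
 $4zh\ell x\le1$. Then circuits of depth $c_0h\ell$ and size
 $O(n^{6+3xk/\ell})$ find $k$-cliques.
\item[(2)] If $x\le1/2$, then circuits of depth $c_0k$ and size
 $O(n^{6+x^2k})$ find $k$-cliques.
\end{enumerate}
\end{prop}

As in Feige's algorithm~\cite{fei04}, we repeatedly find a few vertices of
the clique and pass to a part of their common neighborhood. Bounded depth
leaves no room for his sequential removal of subgraphs. We replace it by a
form of dependent random choice.

\begin{proof}
We describe a \emph{run}, that is, a circuit with hard-wired random choices.
Suppose it succeeds with probability at least $\beta$ on every graph with a
$K$-clique. Take $\lceil n^2/\beta\rceil$ independent runs and output the
first result that is a $k$-clique. On a given graph this fails with
probability at most $e^{-n^2}$. So some choice of the runs works for all
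graphs with a $K$-clique.

Vertex sets are represented by $n$ bits. To draw a uniform element from a
computed subset of a list, we take its first element in a hard-wired random
order. This needs constant depth and one gate for each list entry. The
neighborhood of a computed vertex needs constant depth and $O(n^2)$ gates.

Fix a $K$-clique $A$ of the input, and put $r:=n^x$ and
$\lambda(R):=|R|/|A\cap R|$. A run maintains a clique and a set $R$ of common
neighbors of it. Initially the clique is empty and $R=[n]$, so that
$\lambda(R)\le r$. We use two observations.
\begin{itemize}
\item[(O1)] Suppose a random set contains each element of a set $B$ with
 probability at least $1/q$. Then, by Markov's inequality, the union of
 $\lceil3q\rceil$ independent copies contains half of $B$ with probability at
 least $1/2$.
\item[(O2)] Suppose $N_1,\ldots,N_M\subseteq R$ cover a fraction $\gamma$ of
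 $A\cap R$. Then one of the \emph{pieces}
 $R'=N_i\setminus(N_1\cup\cdots\cup N_{i-1})$ satisfies
 \[
 |A\cap R'|\ge\frac{\gamma|A\cap R|}{3M}\qquad\text{and}\qquad
 \lambda(R')\le\frac{3\lambda(R)}\gamma .
 \]
 Indeed, for each inequality, the pieces violating it together contain at
 most $\gamma|A\cap R|/3$ elements of $A$.
\end{itemize}

(1) Put $j:=\lceil k/\ell\rceil$ and $M:=\lceil3r^z\rceil$. The run has
$\ell$ rounds, and each adds $j$ vertices to the clique. After successful
rounds we will have $\lambda(R)=O(r)$ and $|A\cap R|=\Omega(\sqrt n)$. Within
a round, call a set \emph{good} if it contains $\Omega(|A\cap R|)$ elements
of $A$. The constant decreases by a factor $4$ in each of the $h$ steps
below.

A round begins by drawing $\lceil r^{j+1}\rceil$ random $j$-tuples from $R$.
We form a list with one entry for each tuple: its common neighborhood in $R$
if the tuple is a $j$-clique, and $\emptyset$ otherwise. With probability
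$1-o(1)$ some tuple consists of distinct vertices of $A$, and then its entry
is good.

Next we shorten the list. Assume that it has $\lceil r^\nu\rceil$ entries for
an integer $\nu$, among them a good entry $F$. Put $A':=A\cap F$ and
$t:=\lfloor\nu/z\rfloor$. A \emph{trial} chooses $u\in\{0,\ldots,t\}$ at
random and draws a sequence $B$ of $u$ vertices from $R$. It returns the
union of $M$ random entries among those that contain all of $B$.

Call a sequence $B$ from $A'$ \emph{stable} if at least half of the vertices
of $A'$ lie in at least a fraction $r^{-z}$ of the entries containing $B$. If
$B$ is not stable, then with probability $\Omega(1/r)$ the next vertex drawn
belongs to $A'$ and divides the number of these entries by more than $r^z$.
The entry $F$ always survives, so this can happen at most $t$ times. Hence a
trial picks a stable sequence with probability $\Omega(r^{-t})$. By (O1) it
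then returns a set containing a quarter of $A'$ with probability at least
$1/2$. The new list consists of the results of $\lceil r^{t+1}\rceil$
independent trials. With probability $1-o(1)$ it has a good entry.

This step replaces $\nu$ by $\lfloor\nu/z\rfloor+1$. We perform it $h$ times
and arrive at $\nu\le(j+1)/z^h+2\le(j+1)/\ell+2$. Every entry is now a union
of $M^h$ entries of the first list, and we store their tuples with it. Choose
a random entry and a random one of its $M^h$ pieces. Let this piece be the
new $R$, and add the corresponding tuple to the clique. By (O2), with
probability $\Omega(r^{-\nu-zh})$ the value $\lambda(R)$ grows by a factor
$O(1)$ and $|A\cap R|$ shrinks by a factor $O(r^{zh})$. In this case the
piece is nonempty, so the tuple is a $j$-clique.

By assumption $r^{2\ell}\le r^{zh\ell}\le n^{1/4}$. So the conditions on $R$
hold in all rounds, and
\[
\beta=\Omega\big(r^{-(j+1)-2\ell-zh\ell}\big)=\Omega\big(r^{-j-1}n^{-1/2}\big).
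\]
A run has depth $O(h\ell)$, with an absolute constant. All lists have
$O(r^{j+1})$ entries, and $M^h=O(n^{1/4})$. Thus a run has size
$O(r^{2j+2}n^{9/4})$. Since $j\le k/\ell+1$ and $x\le1/8$, the total size is
$O(r^{3j+3}n^{19/4})=O(n^{6+3xk/\ell})$.

\medskip
(2) Put $q:=n^{1/(2k+2)}$. The run has $k$ rounds. In each it makes one of
two moves, chosen at random.
\begin{itemize}
\item Draw $\lceil3q\rceil$ vertices from $R$ and form the pieces of their
 neighborhoods in $R$. Pass to a random piece and add its vertex to the
 clique.
\item Draw one vertex from $R$, add it to the clique, and pass to its
 neighborhood in $R$.
\end{itemize}
Suppose at least half of the vertices of $A\cap R$ have at least $|R|/q$
neighbors in $R$. By (O1) and (O2), with probability $\Omega(1/q)$ the first
move multiplies $\lambda(R)$ by $O(1)$ and divides $|A\cap R|$ by $O(q)$.
Otherwise, with probability $\Omega(1/\lambda(R))$ the second move draws a
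vertex of $A$ with fewer than $|R|/q$ neighbors in $R$. Then $|A\cap R|$
decreases by one and $\lambda(R)$ is multiplied by at most $2/q$.

Along every sequence of such successful moves,
$|A\cap R|=\Omega(\sqrt n/q^k)=\Omega(q)$. After $u$ moves of the second kind
we have $\lambda(R)=O(rq^{-u})$. Multiplying the success probabilities along
the worst sequence gives
\[
1/\beta=O\Big(q^k\prod_{u\ge0}\max\{1,rq^{-u}\}\Big)
 =O\big(n^{1/2+x+x^2(k+1)}\big)=O\big(n^{3/2+x^2k}\big).
\]
A run has depth $O(k)$ and size $O(qn^2)$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trade}}
(1) Suppose circuits of depth $d$ and size $n^\sigma$ find $k$-cliques. Take
$a$, $G$, and $A$ as in Lemma~\ref{lem:plant}, and apply that lemma to each
output bit. With probability $1-o(1)$ we have $\out(G)=\out(G+K_A)$. Since
$A$ is independent of $G$, with probability $1-o(1)$ it is also disjoint from
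$\out(G)$. If both hold, then $\out(G)$ is a $k$-clique of $G$. So
Theorem~\ref{thm:random} gives
\[
k\le2+d\sqrt{2\sigma/a}\le2+5d(\sigma+1)/x .
\]
Moreover, the expected number of $k$-cliques of $G$ is at most
$n^{k-a\binom k2}$ and cannot tend to $0$. Hence
$k\le1+2/a=1+18(\sigma+1)/x^2$. These two inequalities give (1).

For the upper bounds note that Lemma~\ref{lem:turan} yields
$\sigma(k,x,3)\le xk+1$: test all sets of the family and output the first
clique. This gives (3) for $x>1/2$. For $x\le1/2$, part (3) is
Proposition~\ref{prop:upper}(2).

(2) Put $h:=\lceil1/\epsilon\rceil$ and $\ell:=\lfloor d/(c_0h)\rfloor$. If
$\ell=0$, the bound $xk+1$ suffices. Otherwise let
$z:=\lfloor2\ell^{1/h}\rfloor$. Then $z\ge2$, $z^h\ge\ell$, and
$4zh\ell x\le d^{1+\epsilon}x\le1$. Proposition~\ref{prop:upper}(1) applies,
and $\ell\ge d/(2c_0h)$ gives the claim.

(4) Argue in the same way with $z:=2$, $h:=\lceil\log(2/x)\rceil$, and
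$\ell:=\lfloor\min\{d,1/x\}/(c_0h)\rfloor$. \hfill$\Box$

\begin{rem}
A circuit that finds $(k+1)$-cliques solves $\GC(k,K)$ once we check its
output. Conversely, by Lemma~\ref{lem:plant}, a circuit of constant depth and
size $n^\sigma$ for $\GC(k,K)$ accepts $G\in\ER(n,n^{-a})$ with probability
$1-o(1)$. This forces $k\le2/a$, that is, $\sigma\ge x^2k/18-1$. So the best
exponent for $\GC(k,K)$ over all constant depths is $\Theta(x^2k)$, up to an
additive constant. In particular, the exponent $k/d^2$ in
Theorem~\ref{thm:col} cannot be replaced by $\Omega(k)$. By
Theorem~\ref{thm:trade}(2), it cannot be raised beyond $O(k/d)$.
\end{rem}

Three questions remain open. For the decision problems we do not know whether
$k/d^2$ in Theorem~\ref{thm:col} can be raised to $\Omega(k/d)$. The proof of
Theorem~\ref{thm:trade}(1) does not give this, since its random graphs may
contain $k$-cliques. We also do not know whether the factor $\log(2/x)$ in
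Theorem~\ref{thm:trade}(4) is necessary, or whether Theorem~\ref{thm:large}
holds with colorable no-instances.

\end{document}
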